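\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title[Embedded surfaces with arbitrary genus]{Embedded surfaces with constant mean curvature $0<H\le 1/2$ and arbitrary genus in $\H^2\times\R$}
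\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10}

\begin{abstract}
For all $0<H\le1/2$, $g\ge0$ and $k\ge3$ we obtain properly embedded surfaces in $\H^2\times\R$ with constant mean curvature $H$, genus $g$ and $k$ ends. For $H<1/2$ we also obtain $k=2$. For $H=1/2$ the surfaces are $k$-noids with a horizontal mirror plane, and the bound $k\ge3$ is sharp for embedded $k$-noids of positive genus.
\end{abstract}

\maketitle

\section{Introduction}

A complete surface with constant mean curvature $H$ (an $H$-surface) in $\H^2\times\R$ is non-compact if $0<H\le1/2$. Which genus and how many ends can it have? Most known examples with non-trivial topology come from the conjugate Plateau construction. In this way Plehnert~\cite{P} obtained Alexandrov embedded $1/2$-surfaces with genus one, $k\ge3$ ends, a horizontal mirror plane and dihedral symmetry. Further handles bring further period problems, and we use a gluing construction instead.

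Such a construction starts from $H$-surfaces which touch with opposite normals. One separates them slightly, deforms them by Green's functions of the Jacobi operator, and inserts catenoidal necks of size $\eps$. The result can be corrected to an $H$-surface provided that finitely many matching conditions hold. These take the place of the period problems.

The difficulty is to raise the genus without adding ends. For this, two surfaces must be joined by many necks. The necks attract each other and are also drawn towards a minimum of the gap between the surfaces, so they cannot balance near an ordinary point of contact. We start from a degenerate contact, with gap $x_2^2+x_1^4$, and unfold it to $x_2^2-\delta x_1^2+x_1^4$. Any number of necks can balance near the new saddle point. The two surfaces now overlap by about $\delta^2$, but the necks require them to be moved apart by about $\eps\log(1/\eps)$. In the range $\eps\ll\delta^2\ll\eps\log(1/\eps)$ we get both the equilibrium and embeddedness.

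We prove in Theorem~\ref{t:main} that properly embedded $H$-surfaces with genus $g$ and $k$ ends exist for all $0<H\le1/2$, $g\ge0$ and $k\ge3$, and also for $k=2$ if $H<1/2$. For $H=1/2$ they are $k$-noids in the sense of Definition~\ref{d:knoid}, and we determine all topological types of these: a $k$-noid of genus $g$ exists if and only if $k\ge3$ or $(g,k)=(0,2)$. We do not decide whether there are properly embedded surfaces of finite positive genus with one end, or, for $H=1/2$, with two ends of another asymptotic type.

Section~\ref{S:graphs} introduces the ends which we use for $H=1/2$, and Section~\ref{S:alex} proves the restrictions on $k$-noids. Section~\ref{S:ref} studies the explicit surfaces which we glue, and Section~\ref{S:sum} contains the gluing theorem. In the last section we find the degenerate contacts and prove the main theorem.

Daniel and Hauswirth~\cite{DH} found the horizontal catenoids with $H=1/2$. Examples of genus zero with $k$ ends are due to Plehnert~\cite{P2} and to Castro-Infantes, Manzano and Rodr\'iguez~\cite{CMR}. The closest earlier result is that of Castro-Infantes and Santiago~\cite{CS}. They extended the genus one surfaces of~\cite{P} to $0<H\le1/2$, with embedded examples for $H>\frac12\cos\frac\pi k$, and found immersed examples of genus one with two ends. We know of no earlier examples of finite genus $g\ge2$ with $0<H\le 1/2$. Christian~\cite{Ch} analysed the Jacobi operator and the ends of thin horizontal catenoids, and proposed a gluing construction for $H=1/2$ without completing it. For $H=0$, Mart\'in, Mazzeo and Rodr\'iguez~\cite{MMR} obtained arbitrary genus with many ends, and Coskunuzer~\cite{Co} realised every open orientable surface. He asked which surfaces occur for $0<H<1/2$. Our theorem answers this for finite topology and at least two ends.

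The use of Green's functions in connected sums goes back to Mazzeo, Pacard and Pollack~\cite{MPP}, and our treatment of the matching conditions follows Kapouleas~\cite{K}. The limit positions of the necks are the zeros of a Hermite polynomial. This equilibrium of Stieltjes was used for minimal surfaces by Traizet and Weber~\cite{TW}. The reflection arguments adapt those of Schoen~\cite{S} and of Levitt and Rosenberg~\cite{LR}.

\section{Graphs over horocylinders}\label{S:graphs}

We orient an $H$-surface $M$ by the unit normal $N$ in the direction of its mean curvature vector. Its Jacobi operator is $L=\Delta+|A|^2+\operatorname{Ric}(N,N)$. If $M$ is connected and properly embedded, $W$ denotes the component of its complement into which $N$ points. We write $t$ for the height and $\sigma$ for the reflection $t\mapsto-t$.

In the half-plane model $\{(x,y):y>0\}$ put $\xi=x/y$ and $v=\log y$. The metric of $\H^2\times\R$ becomes
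\[
dv^2+(d\xi+\xi\,dv)^2+dt^2,
\]
with volume element $d\xi\,dv\,dt$. The field $\partial_v$ is Killing and the level sets of $v$ are horocylinders. A graph $v=f(\xi,t)$ has area element $F(\xi,\nabla f)\,d\xi\,dt$, its unit normal is dual to $(dv-df)/F$, and its mean curvature is given by
\begin{equation}\label{e:graph}
2H=\Div F_p(\xi,\nabla f),\qquad F(\xi,p)=\sqrt{(1+\xi p_1)^2+|p|^2}.
\end{equation}
Here $\nabla$ and $\Div$ are Euclidean. Let $r=\sqrt{\xi^2+t^2}$.

\begin{lemma}\label{l:scale}
There is a function $\Phi(z,\iota,P)$, smooth on $\{1+zP_1>0\}$ and with positive definite Hessian in $P$, such that
$F_p(\xi,p)=(\xi,0)+r^{-1}\Phi_P(\xi/r,1/r,rp)$.
\end{lemma}
\begin{proof}
We have $F=1+\xi p_1+r^{-2}\Phi(\xi/r,1/r,rp)$ with
\[
\Phi=\frac{|P|^2}{1+zP_1+\sqrt{(1+zP_1)^2+\iota^2|P|^2}}.
\]
For $\iota\ne0$ the Hessian is positive definite because $F_{pp}$ is. For $\iota=0$ its value on a vector $V$ is $|(1+zP_1)V-zV_1P|^2/(1+zP_1)^3$, which vanishes only for $V=0$.
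\end{proof}

\begin{definition}\label{d:knoid}
A \emph{horizontal end} at $z\in\partial_\infty\H^2$ is a surface which, in a half-plane model with $z=\infty$, is the graph of a solution $f$ of~\eqref{e:graph} with $H=1/2$ on some set $\{r\ge r_0\}$, where for some $C>0$
\[
r|\nabla f|\le C,\qquad 1+\xi f_\xi\ge1/C,\qquad \lim_{r\to\infty}f=+\infty.
\]
A \emph{$k$-noid} is a connected, properly embedded $1/2$-surface which is the union of a compact set and $k\geq1$ horizontal ends at distinct ideal points.
\end{definition}

The ends of the catenoids of~\cite{DH} are of this type, see Section~\ref{S:cat}. By Lemma~\ref{l:scale}, Equation~\eqref{e:graph} is uniformly elliptic on a horizontal end.

\section{Alexandrov reflection}\label{S:alex}

\begin{proposition}\label{p:alex}
Let $M$ be a $k$-noid.
\begin{enumerate}
\item $M$ has a horizontal mirror plane, and each vertical line meets $W$ in an interval, possibly empty, centred on this plane.
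\item We have $k\ge2$, and if $k=2$ then $M$ has genus zero.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f_j$ describe the end at $z_j$, in coordinates adapted to $z_j$. For large $T$ the horodiscs $B_j=\{v>T\}$ have disjoint closures and $W\cap(B_j\times\R)=\{v>\hat f_j\}$. Here $\hat f_j=\max(f_j,T)$, extended by $T$ to the whole plane. The set $K=\overline W\setminus\bigcup_j(B_j\times\R)$ has compact boundary and unbounded complement, so it is compact.

(1) Let $I(c)$ be the statement that the reflection in $\{t=c\}$ maps $\overline W\cap\{t\ge c\}$ into $\overline W$. We claim that $I(c)$ holds as soon as it holds for the points of $K$. Fix an end, put $\hat f^*(\xi,t)=\hat f(\xi,2c-t)$, and let $O=\{t<c,\ \hat f>\hat f^*\}$. We must show $O=\emptyset$.

By the assumption on $K$, $\hat f^*=T$ implies $\hat f=T$ for $t<c$. So both functions exceed $T$ on $O$ and solve~\eqref{e:graph} there. Their difference $w$ vanishes on $\partial O$, and it is bounded since $r|\nabla f|\le C$. By Lemma~\ref{l:scale} it solves a uniformly elliptic equation $\Div(a\nabla w)=0$. Hence $\int_O\chi^2|\nabla w|^2\le C\int|\nabla\chi|^2$ for all compactly supported $\chi$. Logarithmic cut-off functions give $\nabla w=0$, which proves the claim.

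Since $K$ is compact, $I(c)$ holds for large $c$ and fails for very negative $c$. Let $c_0$ be minimal such that $I(c)$ holds for all $c\ge c_0$. By the claim, the failures below $c_0$ occur in $K$. As for compact surfaces, the reflected surface at $c_0$ therefore touches $M$ from the side of $W$, at an interior or a boundary point. By the maximum principle and analyticity, $\{t=c_0\}$ is a mirror plane. The statement about vertical lines follows from $I(c)$, $c\ge c_0$.

(2) Suppose $k\le2$ and let $\gamma$ be a geodesic whose endpoints include all $z_j$. Translate $\gamma$ along a perpendicular geodesic to get a foliation $\gamma_c$, $c\in\R$, with $\gamma_0=\gamma$. For $c\ne0$ the part of $\overline W$ beyond $\gamma_c\times\R$ is compact. So Alexandrov reflection in these planes applies from both sides. It cannot stop at $c\ne0$, because $M$ would be compact. Thus $\gamma\times\R$ is a mirror plane, and $W$ meets each orbit of the translations in an interval centred on it.

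If $k=1$, this holds for every $\gamma$ ending at $z_1$. Then $M$ is invariant under parabolic translations, which contradicts the compactness of $K$.

If $k=2$, the two interval properties give a deformation retraction of $W$ onto $W\cap(\gamma\times\{c_0\})$. This is a connected subset of a line, so $W$ is contractible. If $M$ had positive genus, it would contain two loops crossing once. Push the first into $W$ and the second out of $\overline W$, or conversely. The two resulting linking numbers differ by one, so some loop in $W$ is not null-homologous in $W$, a contradiction.
\end{proof}

\section{Reference surfaces}\label{S:ref}

Fix $\alpha\in(0,1)$. \emph{If $H=1/2$, all surfaces, functions and choices in the rest of the construction are $\sigma$-invariant.} We call this the symmetric case. For standard elliptic estimates we refer to~\cite{GT}.

Let $M$ be a connected, properly embedded $H$-surface and $Z$ a vector field with $\la Z,N\ra>0$ on $M$. Near the compact part of $M$ where we glue, $Z$ will be the gradient of the signed distance to $M$. Given a function $w$, move each $p\in M$ for time $w(p)$ along $Z$. If $H_w$ is the resulting mean curvature, put $\cM(w)=2H_w-2H$. Then $D\cM(0)w=L(\la Z,N\ra w)$.

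\begin{definition}\label{d:block}
We call $M$ a \emph{block} if there are Banach spaces $\cX\subset C^{2,\alpha}_{loc}(M)$ and $\cY\subset C^{0,\alpha}_{loc}(M)$, continuously included and containing the compactly supported functions, such that $\cM\colon\cX\to\cY$ is smooth near $0$ and $D\cM(0)$ has a bounded right inverse.
\end{definition}

On a graph over $\{r\ge r_0\}$ as in Section~\ref{S:graphs} we take $Z=\partial_v$ and use
\[
\|r\nabla w\|_{C^{1,\alpha}}\quad\text{for }\cX,\qquad
\|r^2f\|_{C^{0,\alpha}}+\sup_{r_1}\Big|\int_{r_0<r<r_1}f\,d\xi\,dt\Big|\quad\text{for }\cY.
\]
The H\"older norms refer to the cylindrical metric $r^{-2}(d\xi^2+dt^2)$, and we add the usual H\"older norms on a compact part of $M$. Note that $w$ may grow logarithmically. If $rV\in C^{1,\alpha}$, then $\Div V\in\cY$ by the divergence theorem. So Lemma~\ref{l:scale} shows that $\cM$ is smooth near $0$ for horocylinders and for the catenoids below. It remains to find right inverses.

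\begin{lemma}\label{l:cyl}
Let $\cA=-\partial_u^2+q(u)$ act on a circle, and let $\mathcal E$ be the closed span of some eigenfunctions with eigenvalues at least $\lambda$. Let $(V,\lambda_0)$ be $(0,0)$ or $(2\sech^2s,1)$, and let $d\ge0$ satisfy $d^2<\lambda-\lambda_0$. On functions with values in $\mathcal E$ for each $s\in\R$, the operator
\[
\partial_s^2+V-\cA\colon(\cosh s)^d\,C^{2,\alpha}\to(\cosh s)^d\,C^{0,\alpha}
\]
has a bounded right inverse.
\end{lemma}
\begin{proof}
We have $-\partial_s^2-V\ge-\lambda_0$; in the second case the ground state is $\sech s$. So $\cA-\partial_s^2-V\ge\lambda-\lambda_0$, and a source supported in $|s-j|\le1$ has a unique solution $\psi\in H^1$. Choose $d<d'<\sqrt{\lambda-\lambda_0}$. Testing with $\psi$ times truncations of $e^{2d'|s-j|}$ and applying Schauder estimates shows that $\psi$ decays like $e^{-d'|s-j|}$. Decompose a general source by a partition of unity and sum over the integers $j$.
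\end{proof}

\subsection{Horocylinders}\label{S:horo}
On $\{v=0\}$ we have $L=\partial_\xi^2+\partial_t^2$, and we arrange $\la Z,N\ra=1$. For the rotational mean of $f\in\cY$ we solve $2\pi rw'=\int_{B_r}f$; the right hand side is bounded. To the remainder we apply Lemma~\ref{l:cyl} with $s=\log r$, $V=0$, $\lambda=1$ and $d=0$. This solution is bounded, so it extends across the origin. Hence horocylinders are blocks.

\subsection{Horizontal catenoids}\label{S:cat}
We reparametrize the catenoids of~\cite[Section 8]{DH}. For $\kappa>1$ let $(b,c)$ run through the closed convex curve
\[
c^2+2\kappa a=1+\kappa^2,\qquad a=\sqrt{1+b^2},
\]
which surrounds the origin. On it $1\le a<\kappa$ and $b^2+c^2=(\kappa-a)^2$. Put $P=\kappa a-1>0$, $R=\cosh s$ and $S=\sinh s$. The catenoid $\mathcal C_\kappa$ is
\[
\xi=bR,\qquad t=cR,\qquad v=\kappa s-\log(aR+S),\qquad s\in\R.
\]
Its induced metric is $R^2P^2(ds^2+du^2)$, where $P^2du^2=a^{-2}db^2+dc^2$. We have
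\[
\tfrac12\log(x^2+y^2)=\kappa s-\artanh(a^{-1}\tanh s),
\]
which is odd in $s$ and positive for $s>0$. So the halves $s>0$ and $s<0$ are mirror images on different sides of $\{x^2+y^2=1\}$. The half $s>0$ is a graph $v=f(\xi,t)$ over the exterior of the convex curve. In particular $\mathcal C_\kappa$ is embedded.

On this half $dR=(\kappa b\,d\xi+ac\,dt)/(P(\kappa-a))$, which gives
\[
f_\xi=\frac{b(\kappa R+S)}{S(aR+S)(\kappa-a)},\qquad f_t=\frac{c}{S(\kappa-a)},\qquad F=\frac{RP}{S(\kappa-a)},
\]
and $F_p=(\xi,0)+(\xi,t)/(R^2P)$. The last term is radial and homogeneous of degree $-1$, hence divergence free. This confirms $H=1/2$. Moreover $\xi f_\xi\ge0$, and as $r\to\infty$ the field $r\nabla f$ stays bounded with all cylindrical derivatives, and $rf_r\to\kappa-1>0$. Thus $\mathcal C_\kappa$ is a $2$-noid with ends at $0$ and $\infty$.

\begin{lemma}\label{l:catblock}
The catenoid $\mathcal C_\kappa$ is a block, with bounds locally uniform in $\kappa$.
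\end{lemma}
\begin{proof}
We separate variables, compare~\cite{Ch}. The normal components of the Killing fields $\partial_v$, $\partial_t$ and $\partial_x=e^{-v}\partial_\xi$ are the Jacobi fields
\begin{equation}\label{e:jacobi}
\tanh s\cdot\frac{\kappa-a}{P},\qquad-\sech s\cdot\frac cP,\qquad-e^{-\kappa s}(\kappa+\tanh s)\cdot\frac bP.
\end{equation}
Let $e_0=(\kappa-a)/P>0$. The first field determines the potential of $L$:
\[
R^2P^2L=\partial_s^2+2\sech^2s-\cA,\qquad \cA=-\partial_u^2+e_0''/e_0.
\]
By~\eqref{e:jacobi}, the functions $e_0$, $c/P$, $b/P$ are eigenfunctions of $\cA$ with eigenvalues $0$, $1$, $\kappa^2$. They have $0$, $2$, $2$ zeros, so by Sturm's oscillation theorem they are the first three. The second is odd under $\sigma$. Hence $\cA\ge\kappa^2>1$ on even functions orthogonal to $e_0$.

For a source $f\in\cY$ write $R^2P^2f=f_0(s)e_0+f^\perp$. Lemma~\ref{l:cyl} with $d=0$ gives a bounded solution for $f^\perp$. Next solve $\psi''+2\sech^2s\,\psi=f_0$ with $\psi(0)=\psi'(0)=0$. On the end $s\gg0$ the corresponding displacement along $Z$ is $w_0=\psi/\tanh s$, and
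\[
(\tanh^2s\;w_0')'=f_0\tanh s .
\]
Since $d\xi\,dt=R^2P^2e_0\tanh s\,ds\,du$, an integral of the right hand side is a fixed multiple of the integral of $f\,d\xi\,dt$ between two level curves of $s$. This is bounded by $C\|f\|_\cY$. So $w_0'$ is bounded, as required. The other end is symmetric.
\end{proof}

\subsection{Invariant graphs with $H<1/2$}\label{S:valley}
Let $2H=\sin\beta$ with $0<\beta<\pi/2$. Let $s$ be the signed distance to a geodesic of $\H^2$, and write $\tanh s=\sin\vartheta$ with $|\vartheta|<\pi/2$. The vertical graph $t=h(s)$ has upward mean curvature $H$ if $(h'\cosh s/\sqrt{1+h'^2})'=2H\cosh s$. Among these invariant surfaces (see~\cite{SE}) we use the one with
\[
h'=-\cot(\vartheta+\beta),\qquad s>s_-,\qquad \tanh s_-=-\sin\beta.
\]
We have $h''>0$, $h\to\infty$ as $s\to s_-$, and $h'\to\tan\beta$ as $s\to\infty$. The minimum is attained at some $s_*>0$, and we normalise $h(s_*)=0$. We call this properly embedded plane a \emph{valley}.

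\begin{lemma}\label{l:valley}
A valley is a block, with $\cX\subset C^{2,\alpha}$ continuously. It has a tubular neighbourhood of uniform width.
\end{lemma}
\begin{proof}
The valley is the preimage of a convex plane curve under the Riemannian submersion $(s,t)$. The curve has bounded curvature and non-parallel asymptotic directions, which gives the tubular neighbourhood. Let $\nu=\sin(\vartheta+\beta)$ be the vertical component of $N$. The principal curvatures $\nu\cos\vartheta$ and $-\cos(\vartheta+\beta)\sin\vartheta$ are bounded with all derivatives. So for normal graphs $\cM$ is smooth from $\cX=(\cosh s)^{-1/2}C^{2,\alpha}$ to $\cY=(\cosh s)^{-1/2}C^{0,\alpha}$.

Since $L\nu=0$, we have $L(\nu\psi)=(\nu^3\psi'\cosh s)'/\cosh s$ for functions $\psi(s)$. Therefore
\[
\omega_0(s)=\nu(s)\int_s^\infty\frac1{\nu(s')^3\cosh s'}\int_{s_-}^{s'}\sqrt{\cosh s''}\,ds''\,ds'
\]
satisfies $L\omega_0=-(\cosh s)^{-1/2}$. As $\nu$ has a simple zero at $s_-$ and tends to $\cos\beta$ at infinity, $\omega_0$ is comparable to $(\cosh s)^{-1/2}$. Solve Dirichlet problems on an exhaustion, with $\omega_0$ as a barrier. The limit and the Schauder estimates give a bounded right inverse.
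\end{proof}

\section{Connected sums at a degenerate contact}\label{S:sum}

\begin{definition}\label{d:config}
A \emph{configuration} consists of blocks $M_0,\dots,M_m$, $m\ge1$, which depend smoothly on a parameter $\delta$ near $0$, with uniform bounds in Definition~\ref{d:block}, and have the following properties.
\begin{enumerate}
\item For $\delta=0$ and $j\ge1$ the block $M_j$ touches $M_0$ at a point $q_j$ with opposite normal. The points $q_j$ are distinct.
\item Let the \emph{gap} $D_j$ be the signed distance to $M_j$, negative in $W_j$, restricted to $M_0$. Near $q_j$ there are coordinates $(x_1,x_2)$ on $M_0$, smooth in $\delta$ and centred at $q_j$ for $\delta=0$, such that
\[
D_1=U_1\cdot(x_2^2-\delta x_1^2+Vx_1^4),\qquad D_j=U_j\cdot(x_1^2+x_2^2)\quad(j\ge2),
\]
with smooth positive functions $U_j$, $V$ of $(\delta,x_1,x_2)$. In the symmetric case $\sigma$ acts by $x_2\mapsto-x_2$.
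\end{enumerate}
\end{definition}

Fix a configuration and $n\ge1$. We shall put $n_1=n$ necks near $q_1$ and $n_j=1$ neck near each other $q_j$. For small $\eps>0$ set
\[
\Lambda=\log\frac1\eps,\quad \delta=\eps^{1/2}\Lambda^{1/4},\quad \ell=\eps^{1/4}\Lambda^{-1/8},\quad\theta=\frac\eps\ell=\delta\ell,\quad\rho=\eps^{4/5}.
\]
The necks at $q_1$ will have mutual distances of order $\ell$, and we glue at radius $\rho$. Constants $C$ do not depend on $\eps$.

For $j\ge1$ choose a Killing field whose normal component on $M_j$ at $q_j$ is $1$. Move $M_j$ along it for time $S_j\eps\Lambda$, where $S_j=(n_j+3)/2$. Let $M$ be the disjoint union of $M_0$ and the moved blocks. Near $q_j$ we write $M^-=M_0$ and $M^+=M_j$, and $d^\pm$ for the signed distance to $M^\pm$, positive on its mean convex side.

Fix small discs around the contact points in each block, on which $L$ satisfies the maximum principle. The Jacobi fields on such a disc with affine boundary values in normal coordinates form a three-dimensional space. If the disc is small, these \emph{local Jacobi fields} are parametrized by their $1$-jets at any point near the centre.

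Below, $r$ denotes the distance to the nearest gluing point, truncated at $1$. Estimates $O(\cdot)$ for functions include the corresponding estimates for derivatives at scale $r$. We use the following standard consequence of the expansion of the Newton kernel. For bounded $w$ on a disc centred at $r=0$,
\begin{equation}\label{e:local}
Lw=O(r^{-1/2})\quad\Longrightarrow\quad w=\text{affine}+O(r^{3/2}),
\end{equation}
and both terms are controlled by $\sup|w|$ and the bound on $Lw$.

\subsection{Approximate solutions}
For $p$ near a contact point let $G_p=\log\dist(\cdot,p)+O(1)$ solve $D\cM(0)G_p=0$ on $M\setminus\{p\}$. To construct it, cut off the Dirichlet Green's function of the disc and correct the error with the right inverse. Away from $p$ it is bounded in $\cX$, and it vanishes on the other blocks. By~\eqref{e:local}, $G_p=\log r+\text{affine}+O(r^{3/2})$ near $p$.

The \emph{data} of the $i$th neck are a centre $c_i$, a unit vector $e_i$ at $c_i$, and a size $\tau_i$. Let $p_i^\pm\in M^\pm$ be the points closest to $c_i$; these are the gluing points. We assume
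\begin{equation}\label{e:data}
\begin{gathered}
\eps/2\le\tau_i\le2\eps,\qquad |d^\pm(c_i)|\le C\eps\Lambda,\qquad|e_i\mp\nabla d^\pm(c_i)|\le C\theta,\\
\dist(c_i,q_j)\le C\ell,\qquad \dist(c_i,c_l)\ge\ell/C\quad(l\ne i).
\end{gathered}
\end{equation}
Let $\varphi=\sum_{i,\pm}\tau_iG_{p_i^\pm}$. We work near one point $p=p_i^\pm$ in normal coordinates $y$ of $M$ and drop the indices. For $r\le2\sqrt\eps$,
\begin{equation}\label{e:expansion}
\varphi=\tau\log r+b+\la B,y\ra+O(\eps r^{3/2}+\delta r^2).
\end{equation}
Up to $O(\eps)$, $b$ and $B$ are the value and gradient at $p$ of $\sum_{l\ne i}\tau_l\log\dist(\cdot,p_l^\pm)$, summed over the other necks at the same contact point. So $b=O(\eps\Lambda)$ and $B=O(\theta)$.

Let $d=d^\pm(c_i)$, and let $\mathbf a=\mathbf a^\pm$ be the tangential part of $\pm e_i$ after parallel transport to $p$. The \emph{mismatch} at $p$ is the local Jacobi field $J$ with
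\begin{equation}\label{e:mismatch}
J(p)=b-d-\tau\log(2/\tau),\qquad\nabla J(p)=B+\mathbf a .
\end{equation}
We also write $J$ for the collection of all mismatches. Fix a cut-off function $\chi$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For any collection of local Jacobi fields, one for each gluing point, put
\[
\|J\|=\max_p\big(|J(p)|+\rho|\nabla J(p)|\big),\qquad K(J)=\sum_pL\big(\chi(r/2\rho)J\big).
\]
Until Section~\ref{S:match} we assume
\begin{equation}\label{e:small}
\|J\|\le\Lambda^3\rho^2 .
\end{equation}

With the catenoid profile $\psi_\tau=\tau\arcosh(r/\tau)$ define
\[
\tilde\varphi=\varphi-\sum_p\chi(r/2\rho)J+\sum_p\chi(r/\sqrt\eps)\big(\psi_\tau-\tau\log(2r/\tau)\big).
\]
The last bracket is $O(\eps^3/r^2)$. By~\eqref{e:expansion} and~\eqref{e:mismatch}, for $\rho\le r\le2\rho$ the function $\tilde\varphi$ equals
\begin{equation}\label{e:profile}
d+\psi_\tau-\la\mathbf a,y\ra+O(\rho^2).
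\end{equation}

The $i$th \emph{neck} is the image under $\exp_{c_i}$ of the Euclidean catenoid with centre $0$, axis $e_i$ and waist radius $\tau_i$. For $\eps^{9/10}\le r\le2\rho$ its halves are normal graphs over $M^\pm$ of functions $\varphi_{\rm cat}=O(\eps\Lambda)$. For $\rho\le r\le2\rho$ these also have the form~\eqref{e:profile}. Indeed, tilting the axis adds $-\la\mathbf a,y\ra+O(\theta\eps^2\Lambda/\rho+\theta^2\rho)$, and the change from normal to Fermi coordinates is a translation by $d$ up to $O(\rho^2)$.

Define $M_\eps$ to be the necks for $r\le\rho$, the graphs of $\chi(r/\rho)\varphi_{\rm cat}+(1-\chi(r/\rho))\tilde\varphi$ for $\rho\le r\le2\rho$, and the graph of $\tilde\varphi$ along $Z$ for $r\ge2\rho$. The normals of the blocks extend over the necks, where they point towards the axis. We identify the part $r\ge\eps^{9/10}$ with a subset of $M$. On the rest we extend $r$ smoothly, comparably to the distance from the axis.

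We deform $M_\eps$ along $Z$ for $r\ge\rho$, along its own normal geodesics for $r\le\rho/2$, and in an interpolated direction in between. Let $\cM_\eps$ be the resulting operator $2H_w-2H$, and $L_\eps$ its linearization. Put
\[
\omega=\min(1,r/\rho)^{3/2}.
\]
Over the fixed discs and on the necks, $\|w\|_2$ is the scale-invariant $C^{2,\alpha}$ norm of $w/\omega$, and $\|f\|_0$ is the scale-invariant $C^{0,\alpha}$ norm of $r^2f/\omega$. Elsewhere we use the norms of $\cX$ and $\cY$. The two parts are combined by a fixed partition of unity.

\begin{lemma}\label{l:error}
We have $\|\cM_\eps(0)+K(J)\|_0\le C\rho^2$.
\end{lemma}
\begin{proof}
The necks are minimal for a metric which differs from the ambient one by $O(r^2)$, so their mean curvature is $O(r)$. By~\eqref{e:profile} the interpolation changes it by $O(1)$. Thus $\cM_\eps(0)=O(1)$ and $K(J)=0$ for $r\le2\rho$, which suffices there. At a fixed distance from the contact points the error is $O(\eps^2)$, by Definition~\ref{d:block}.

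In the remaining region we expand the mean curvature in Fermi coordinates. With the Euclidean cubic term $E(w)=\Div(\nabla w/\sqrt{1+|\nabla w|^2})-\Delta w$,
\[
\cM(w)=Lw+E(w)+O\big((|w|+r|\nabla w|^2)|\nabla^2w|+w^2+|\nabla w|^2\big).
\]
Since $\tilde\varphi=O(\eps\Lambda)$, the remainder for $w=\tilde\varphi$ is $O(\eps^2\Lambda^2/r^2)$. For $r\ge\sqrt\eps$ both $L\tilde\varphi$ and $E(\tilde\varphi)$ are $O(\eps^2\Lambda^3/r^2)$. For $2\rho\le r\le\sqrt\eps$ we use $\Delta\psi_\tau+E(\psi_\tau)=0$ and $\nabla(\tilde\varphi-\psi_\tau)=O(\theta)$ to get
\[
L\tilde\varphi=-K(J)-E(\psi_\tau)+O(\eps^3/r^2),\qquad E(\tilde\varphi)=E(\psi_\tau)+O(\theta\eps^2/r^3).
\]
In all these cases $r^2(\cM_\eps(0)+K(J))=O(\eps^{19/10})$, and $\eps^{19/10}\le\rho^2$.
\end{proof}

\subsection{Correction of the mean curvature}

\begin{lemma}\label{l:linear}
For small $\eps$ there is a linear map $f\mapsto(w,\mu)$, where $\mu$ is a collection of local Jacobi fields, such that
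\[
L_\eps w+K(\mu)=f,\qquad\|w\|_2+\|\mu\|\le C\Lambda^2\|f\|_0.
\]
\end{lemma}
\begin{proof}
By the Neumann series it suffices to solve the equation up to an error of norm $o(1)$, for $\|f\|_0=1$. Let $r_*=\eps^{17/20}$, $f_1=\chi(r/r_*)f$ and $f_2=f-f_1$.

Step 1: The necks. The Jacobi operator of the Euclidean catenoid is
\[
L_{\rm cat}=(\tau\cosh s)^{-2}(\partial_s^2+\partial_u^2+2\sech^2s).
\]
We solve $L_{\rm cat}w_1=f_1$ with $w_1=O((r/\rho)^{3/2})$. For the Fourier modes of order at least $2$ this is Lemma~\ref{l:cyl} with $d=3/2$, as $9/4<4-1$. For the modes of order $0$ and $1$ we integrate the ordinary differential equation from $s=0$; its Duhamel kernel is $O(e^{|s-s'|})$.

Cut off $w_1$ between $r=2r_*$ and $r=\rho/2$ by a function of $(\log r)/\Lambda$. This produces an error $O(1/\Lambda)$. For $r\le\rho/2$ the scale-invariant coefficients of $L_\eps-L_{\rm cat}$ are $O(\rho)$. Hence the cut-off function solves $L_\eps w_1=f_1+o(1)$.

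Step 2: The blocks. Regard $f_2$ as a function on $M$. The Dirichlet solutions on the fixed discs are $O(\Lambda^2)$, because
\[
\int\big(1+|\log\dist(x,y)|\big)\,\omega(y)\,r(y)^{-2}\,dy\le C\Lambda^2.
\]
Cutting off and using the right inverses of the blocks, we get $\hat w$ on $M$ with $D\cM(0)\hat w=f_2$. It is $O(\Lambda^2)$, also in $\cX$ away from the contact points.

Let $\mu$ have the same $1$-jet as $\hat w$ at each gluing point. By~\eqref{e:local} at scale $\rho$ we have $\|\mu\|\le C\Lambda^2$, and $\hat w-\mu=O(\Lambda^2\omega)$ for $r\le4\rho$. For $r\le r_*$ the function $\hat w-\mu$ is a Jacobi field with vanishing $1$-jet, so there it is $O(\Lambda^2\omega\,(r/r_*)^{1/2})$. Put
\[
w_2=\big(1-\chi(r/\eps^{9/10})\big)\Big(\hat w-\sum_p\chi(r/2\rho)\mu\Big).
\]
Then $\|w_2\|_2\le C\Lambda^2$ and $\|D\cM(0)w_2+K(\mu)-f_2\|_0\le C\Lambda^2\eps^{1/40}$.

On the support of $w_2$, the surface $M_\eps$ and its direction of deformation are $O(\eps\Lambda/r)$-close at scale $r$ to those of $M$. On the ends $\tilde\varphi$ is $O(\eps)$ in $\cX$. So replacing $D\cM(0)$ by $L_\eps$ costs $O(\eps^{1/10}\Lambda^3)$, and $w=w_1+w_2$ is as required.
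\end{proof}

\begin{proposition}\label{p:reduce}
For small $\eps$ and data satisfying~\eqref{e:data} and~\eqref{e:small} there are $w$ and $\mu$ with
\[
\cM_\eps(w)=-K(J+\mu),\qquad\|w\|_2+\|\mu\|\le C\Lambda^2\rho^2,
\]
and $\mu$ depends continuously on the data.
\end{proposition}
\begin{proof}
Write $\cM_\eps(w)=\cM_\eps(0)+L_\eps w+Q(w)$. The surface $M_\eps$ has bounded geometry at scale $r\ge\eps/C$, and $\omega\le1$. Together with Definition~\ref{d:block} this gives
\[
\|Q(w)-Q(w')\|_0\le C\eps^{-1}(\|w\|_2+\|w'\|_2)\|w-w'\|_2
\]
for $\|w\|_2,\|w'\|_2\le\eps^{3/2}$. We have to solve
\[
L_\eps w+K(\mu)=-\big(\cM_\eps(0)+K(J)\big)-Q(w).
\]
By Lemmas~\ref{l:error} and~\ref{l:linear} this is a fixed point problem on a ball of radius $C\Lambda^2\rho^2$, with contraction constant $O(\Lambda^4\eps^{3/5})$. Identify the surfaces for nearby data by diffeomorphisms supported near the necks. Then all operators above depend continuously on the data, and so does the fixed point.
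\end{proof}

\subsection{Matching problems}\label{S:match}

\begin{proposition}\label{p:match}
For small $\eps$ there are data satisfying~\eqref{e:data} and~\eqref{e:small} with $J+\mu=0$ and $\tau_i=(1+o(1))\eps$.
\end{proposition}
\begin{proof}
We describe the necks at $q_1$ by bounded parameters $(m_i,h_i,X_i,Y_i,A_i)$, where $X_1<\dots<X_n$ and $A_i\in\R^2$ is identified with a tangent vector by the coordinate frame:
\[
\tau_i=\eps m_i,\quad (x_1,x_2)(p_i^-)=(\ell X_i,\theta Y_i),\quad d^-(c_i)=-\eps\Lambda h_i,\quad\mathbf a_i^-=\theta A_i .
\]
Let $U$ be the value of $U_1$ at $(0,0,0)$. Since $\delta\ell^2=\eps$ and $\ell^3=o(\theta)$, the gap before the motion of $M_1$ satisfies at $p_i^-$
\[
D_1=O(\eps),\qquad\nabla D_1=2U\theta\,(Y_i\nabla x_2-X_i\nabla x_1)+o(\theta).
\]
The motion adds $(S_1+o(1))\eps\Lambda$ to the value and $O(\eps\Lambda)$ to the gradient. Hence
\[
d^+(c_i)=-\eps\Lambda(S_1-h_i+o(1)),\qquad\mathbf a_i^+=\nabla D_1-\theta A_i+o(\theta).
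\]
From $\log\ell=-\Lambda/4+o(\Lambda)$ we get on both sides
\[
b=-\frac{\eps\Lambda}4\sum_{l\ne i}m_l+o(\eps\Lambda),\qquad B=\theta F_i\,\mathbf e+o(\theta),\qquad F_i=\sum_{l\ne i}\frac{m_l}{X_i-X_l},
\]
where $\mathbf e=\partial_{x_1}/|\partial_{x_1}|^2$ at $q_1$.

Divide the values of the mismatches by $\eps\Lambda$ and their gradients by $\theta$. As $\eps\to0$ they converge, locally uniformly in the parameters, to
\begin{align*}
&h_i-m_i-\tfrac14\textstyle\sum_{l\ne i}m_l,&&F_i\,\mathbf e+A_i&&\text{at }p_i^-,\\
&S_1-h_i-m_i-\tfrac14\textstyle\sum_{l\ne i}m_l,&&F_i\,\mathbf e-A_i+2U(Y_i\nabla x_2-X_i\nabla x_1)&&\text{at }p_i^+.
\end{align*}
This limit map has a non-degenerate zero. The left column is an invertible affine system with solution $m_i=1$, $h_i=S_1/2$. Adding the entries of the right column and pairing with $\partial_{x_1}$ gives $F_i=UX_i$. This says that $X$ is a critical point of
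\[
\sum_{i<l}\log(X_l-X_i)-\frac U2\sum_iX_i^2 .
\]
This function has negative definite Hessian, and it tends to $-\infty$ at infinity and at the boundary of $\{X_1<\dots<X_n\}$. So it has a unique critical point, which is non-degenerate. The remaining equations determine $Y_i$ and $A_i$ linearly.

At $q_j$, $j\ge2$, we put $(x_1,x_2)(p^-)=\theta(X,Y)$. The limit system is the one above for $n=1$, with the sign of $X$ reversed, and again it has a non-degenerate zero. In the symmetric case we omit $Y_i$, the second component of $A_i$ and the corresponding equations, which hold by symmetry.

Take a small closed ball of parameters around this zero and containing no other. On it~\eqref{e:data} holds. The map $\mu$ is defined on the closed subset where~\eqref{e:small} holds. Extend it by Tietze's theorem to the ball, keeping $\|\mu\|\le C\Lambda^2\rho^2$. Since $\Lambda^2\rho^2=o(\eps\Lambda)$ and $\Lambda^2\rho=o(\theta)$, the normalised map $J+\mu$ has the same limit as $J$. By the Brouwer degree it has a zero for small $\eps$, and these zeros tend to the centre of the ball. At a zero $\|J\|=\|\mu\|\le\Lambda^3\rho^2$, so it belongs to the subset where $\mu$ was originally defined.
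\end{proof}

\begin{theorem}\label{t:glue}
For every configuration, every $n\ge1$ and small $\eps$ there is an immersed $H$-surface $\Sigma_\eps$, obtained by joining $M_0$ to $M_1$ by $n$ necks and to each other $M_j$ by one neck, such that:
\begin{enumerate}
\item Outside any fixed neighbourhood of the contact points, $\Sigma_\eps$ is the graph over $M$ of $\sum\tau_iG_{p_i^\pm}+o(\eps)$, with error measured in $\cX$ and $\tau_i=(1+o(1))\eps$.
\item The part of $\Sigma_\eps$ over some fixed neighbourhood of each $q_j$ is embedded.
\end{enumerate}
\end{theorem}
\begin{proof}
Existence and (1) follow from Propositions~\ref{p:reduce} and~\ref{p:match}.

For (2) note that $D_j\ge-C\delta^2=-o(\eps\Lambda)$. On a small fixed neighbourhood of $q_j$ the motion of $M_j$ increases the gap by at least $(S_j-1/10)\eps\Lambda$. So the two mean convex sides have distance at least $(S_j-1/5)\eps\Lambda$ there, and near $q_j$
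\begin{equation}\label{e:apart}
d^++d^-\le-(S_j-1/5)\,\eps\Lambda .
\end{equation}
A point of $M^\pm$ with $r\ge\rho$ has distance at least $\ell/C$ from all gluing points but one. On the part $r\ge\rho$ of the sheet of $\Sigma_\eps$ over $M^\pm$ we therefore have
\[
d^\pm\ge-\Big(\frac45+\frac{n_j-1}4+o(1)\Big)\eps\Lambda=-\Big(\frac{S_j}2-\frac15+o(1)\Big)\eps\Lambda .
\]
A common point of the two sheets would contradict~\eqref{e:apart}. Each sheet is a graph. The parts $r\le3\rho$ differ from disjoint pieces of catenoids by $o(\eps)$ in the scale-invariant $C^1$ norm, so they are embedded. Finally, the parts $r\le\rho$ and $r\ge3\rho$ are separated by their distance from the centres.
\end{proof}

\section{Constant mean curvature surfaces with genus $g$ and $k$ ends}\label{S:genus}

\subsection{Construction of the configurations}
We shall use the following remark. Suppose a smooth function $D(\delta,x_1,x_2)$ is even in $x_2$, with $\partial_{x_2}^2D>0$ at the origin. Then $D=D(\delta,x_1,0)+\tilde x_2^2$ for a new coordinate $\tilde x_2$, odd in $x_2$. So it is enough to examine the gap on the line $x_2=0$.

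\begin{proposition}\label{p:critical}
For $H=1/2$ and $m\ge1$ there is a configuration in which $M_0$ is a horizontal catenoid and $M_1,\dots,M_m$ are horocylinders. For $\delta=0$ the sets $\overline W_1,\dots,\overline W_m$ have positive mutual distances and $\overline W_0\cap\overline W_j=\{q_j\}$.
\end{proposition}
\begin{proof}
For $z>0$ let $\eta_z=((x-z)^2+y^2)/y$. The set $\{\eta_z<d\}$ is the horodisc at $z$ with Euclidean diameter $d$, and $\log(\eta_z/d)$ is the signed distance to its boundary. On $\mathcal C_\kappa$,
\[
\eta_z=e^{\kappa s}(aR-S)-2zbR+z^2e^{-\kappa s}(aR+S).
\]
This function tends to infinity on the ends. At a minimum the tangent plane is vertical, so $c=0$ by~\eqref{e:jacobi}. Then $a=(\kappa^2+1)/2\kappa$, and $b=b_0:=(\kappa^2-1)/2\kappa$ since $z>0$. Along this mirror curve
\[
\partial_s\eta_z=b_0(1+ze^{-\kappa s})(\kappa R+S)\big(\zeta(s)-z\big),\qquad\zeta(s)=e^{\kappa s}\,\frac{\kappa-\tanh s}{\kappa+\tanh s},
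\]
and
\begin{equation}\label{e:zeta}
(\log\zeta)'=\kappa\,\frac{\kappa^2-2+\tanh^2s}{\kappa^2-\tanh^2s}.
\end{equation}

Take $\kappa=\sqrt2$. Then $\zeta\colon\R\to(0,\infty)$ is an increasing bijection, so $\eta_z$ has exactly one minimum point on the catenoid. Let $d(z)$ be the minimum value. The solid horocylinder $\{\eta_z<d(z)\}$ misses the catenoid and accumulates at $z$, so it lies outside $W_0$. In particular it has opposite normal at the point of contact. Since $W_0$ contains the axis $\{x=t=0\}$, we get $d(z)<2z$. For $z_j=6^{j-1}$ and $j\neq l$ this yields
\[
(z_j-z_l)^2>4z_jz_l>d(z_j)d(z_l),
\]
so the horodiscs at $z_1,\dots,z_m$ have positive mutual distances. Their boundaries define $M_1,\dots,M_m$.

The gaps are even in $c$. Their second derivative in the vertical direction at $q_j$ is the vertical principal curvature of the catenoid, which equals $1/(R^2P)>0$ by~\eqref{e:jacobi}. For $j\ge2$ the contact has $s\ne0$, so it is non-degenerate by~\eqref{e:zeta}. It persists for $\kappa$ near $\sqrt2$ if we adjust the size of the horodisc, and the Morse lemma gives the required form of $D_j$.

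For $z_1=1$ and all $\kappa$ let $M_1$ pass through the point $s=0$, $b=b_0$. The function $\eta_1$ is even in $s$. By~\eqref{e:zeta}, $\zeta'(0)=(\kappa^2-2)/\kappa$, and $\zeta=1+\frac{\sqrt2}6s^3+O(s^4)$ for $\kappa=\sqrt2$. So on the mirror curve $D_1=-\delta s^2+Vs^4$, where $V>0$ and $\delta$ is a smooth positive multiple of $2-\kappa^2$. We use $\delta$ as the parameter.
\end{proof}

\begin{proposition}\label{p:subcritical}
For $0<H<1/2$ and $m\ge1$ there is a configuration of surfaces congruent to a valley. For $\delta=0$ they meet only at the points $q_j$. Outside any neighbourhood of these points their mutual distances are bounded below, uniformly for small $\delta$ and small vertical translations.
\end{proposition}
\begin{proof}
Let $s^0$ be the signed distance to a geodesic $\Gamma_0$, and let $M_0$ be the graph of $-h(s^0)$. Fix a geodesic $\lambda$ perpendicular to $\Gamma_0$. For small $e$ let $\gamma$ be the perpendicular to $\lambda$ at the point where $s^0=s_*-e$. Let $\Gamma_1$ and $s^1$ be the mirror images of $\Gamma_0$ and $s^0$ in $\gamma$, and let $M_1$ be the graph of $h(s^1)-2h(s_*-e)$. The difference in height is
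\[
h(s^0)+h(s^1)-2h(s_*-e).
\]
Near $\lambda\cap\gamma$ it equals $D_1$ up to a smooth positive factor. It is even in both Fermi coordinates $(x_1,x_2)$ of $\gamma$, and on $\gamma$ we have $\sinh s^0=\sinh s^1=\sinh(s_*-e)\cosh x_1$.

For $e=0$ the curves $s^0=s_*$ and $s^1=s_*$ thus lie on opposite sides of $\gamma$ and meet only at $\lambda\cap\gamma$. This is the only contact, and the second derivative in $x_2$ there is $2h''(s_*)>0$. On $\gamma$ the difference in height is $-\delta x_1^2+Vx_1^4$, where
\[
\delta=-h'(s_*-e)\tanh(s_*-e),\qquad V|_{e=x_1=0}=\tfrac14h''(s_*)\tanh^2s_*>0 .
\]
As $d\delta/de>0$ at $e=0$, we may use $\delta$ as the parameter.

The domain of $M_1$ omits a neighbourhood of the endpoint of $\lambda$ at which $s^0\to+\infty$. Near this endpoint choose geodesics $\Gamma_2,\dots,\Gamma_m$, with signed distances $s^j$ positive on the side away from $\Gamma_0$. We take them so small in the disc model that the domains $\{s^j>s_-\}$, $j\ge1$, have disjoint closures in the closed disc, and that $T_j=\dist(\Gamma_0,\Gamma_j)>s_*-s_-$ for $j\geq2$.

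For $j\ge2$ we have $s^0\ge s^j+T_j$, with equality exactly on the common perpendicular of $\Gamma_0$ and $\Gamma_j$. Hence
\[
h(s^j)+h(s^0)\ge h(s^j)+h(s^j+T_j).
\]
The right hand side is a proper function of $s^j$ with positive second derivative. So the left hand side has a unique minimum point. Its second derivative across the perpendicular there is $h'(s^0)(\tanh s^0-\tanh s^j)>0$. We let $M_j$ be the vertical translate of the graph of $h(s^j)$ which touches $M_0$ over this non-degenerate minimum.

The blocks $M_j$, $j\ge1$, project to domains at positive distance. If a point of $M_0$ is within distance $1$ of a point of $M_j$, then $h(s^0)$ and $h(s^j)$ are bounded at these points. So they project to a bounded neighbourhood of both $\Gamma_0$ and $\Gamma_j$. These geodesics have no common endpoint, and therefore the points lie in a fixed compact set. This proves the last assertion.
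\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{t:main}
Let $0<H\le1/2$ and $g\ge0$. Let $k\ge3$ if $H=1/2$, and $k\ge2$ if $H<1/2$. Then there are infinitely many non-congruent surfaces $\Sigma$ with constant mean curvature $H$ in $\H^2\times\R$ such that:
\begin{itemize}
\item $\Sigma$ is properly embedded,
\item $\Sigma$ is a closed, connected, orientable surface of genus $g$ minus $k$ points,
\item for $H=1/2$, $\Sigma$ is a $k$-noid and has a horizontal mirror plane.
\end{itemize}
Moreover, a $k$-noid of genus $g$ exists if and only if $k\ge3$ or $(g,k)=(0,2)$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{t:glue} with $n=g+1$. For $H=1/2$ use Proposition~\ref{p:critical} with $m=k-2$. For $H<1/2$ use Proposition~\ref{p:subcritical} with $m=k-1$, and separate the blocks by vertical translations. The $m+1$ blocks have genus zero and $k$ ends in total, and they are joined by $m+g$ necks. So $\Sigma_\eps$ is connected with genus $g$ and $k$ ends. Its curvature is bounded, and the supremum tends to infinity as $\eps\to0$. This gives infinitely many congruence classes.

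By Theorem~\ref{t:glue}, the part of $\Sigma_\eps$ over any fixed compact subset of the blocks is embedded for small $\eps$. For $H<1/2$ the rest consists of normal graphs of functions which are $O(\eps)$ in $C^{2,\alpha}$. So $\Sigma_\eps$ is properly embedded by Lemma~\ref{l:valley} and Proposition~\ref{p:subcritical}.

Let $H=1/2$. Each end is a graph $v=f$ over $\{r\ge r_0\}$ as in Section~\ref{S:graphs}, and $r\nabla f$ differs by $O(\eps)$ from its value on the block. Hence $r|\nabla f|$ is bounded and $1+\xi f_\xi\ge1/2$.

On the two ends of the catenoid $rf_r\ge(\kappa-1)/2$ if $r_0$ is large. So they are horizontal ends. For large $r_0$ they lie over small horodiscs at $0$ and $\infty$, which are far from each other and from $W_1,\dots,W_m$.

On a horocylinder, $G_p-\log\dist(\cdot,p)$ is an entire harmonic function with decaying gradient, hence constant. Therefore $rf_r\ge\eps/2$ on its end. This end is thus horizontal and lies in $\{r\ge r_0,\ v\ge-C\eps\}$. The set $\{r\ge r_0,\ v\ge0\}$ has positive distance from the other solid horocylinders. It also has positive distance from the catenoid, because $\eta_{z_j}$ is proper on the catenoid and $q_j$ is its only minimum point. So the ends meet neither each other nor the rest of the surface, and $\Sigma_\eps$ is a $k$-noid. It is $\sigma$-invariant by construction.

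The catenoids realise $(g,k)=(0,2)$, and Proposition~\ref{p:alex} excludes all other $k$-noids with $k\le2$.
\end{proof}

\subsection{Conclusion and outlook}
Our surfaces do not retain the $k$-fold dihedral symmetry of those in~\cite{P,CS}, and for general $g$ no $k$-noid can. By Proposition~\ref{p:alex} a $k$-noid is the double of a planar domain with $g$ bounded holes. A group of rotations of order $k$ permutes these freely, except for at most one which contains the centre. This forces $g\equiv0$ or $1$ modulo $k$.

Two finite-topology cases with $g\ge1$ are not settled here: one end for $0<H\le1/2$, and two ends for $H=1/2$. For $H=1/2$ we have excluded them only among $k$-noids. For $H<1/2$, one end would require a simply connected surface with a degenerate self-contact, and we do not know an explicit one. Finally, our two-ended surfaces with $H<1/2$ have ends asymptotic to valleys. So they do not conflict with the uniqueness expected in~\cite{CS} for embedded surfaces with two ends asymptotic to vertical cylinders.

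\end{document}
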